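\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Coupling Proof of the Markov Chain Approximation\\ of Jump-Diffusion Quantum Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The state of a quantum system that is measured indirectly at short time intervals is a Markov chain. Pellegrini proved that, as the interval tends to zero, this chain converges in distribution to the unique solution of a jump-diffusion Belavkin equation, and that this solution stays in the set of states. We give a short proof of the full theorem. The chain and the equation take their jumps from the same Poisson clock. Once the clock is fixed, finitely many diffusive stretches remain, and on each of them Donsker's theorem and one Gronwall estimate are enough. The proof uses no generator, martingale problem, tightness estimate or change of measure, and it gives convergence in probability on a common space.
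\end{abstract}

\section*{Introduction}

Quantum trajectories describe a quantum system under observation, and they are a standard tool of quantum optics \cite{HR}. When an observable $A=\sum_i\lambda_iP_i$ is measured in a state $\rho$, the value $\lambda_i$ appears with probability $\Tr[\rho P_i]$, and $\rho$ is replaced by $P_i\rho P_i/\Tr[\rho P_i]$. To follow a system without freezing it, one measures instead a field that has interacted with it. In continuous time, the state then obeys a Belavkin equation. There are two basic kinds.
\begin{enumerate}
\item The diffusive equation has a Brownian motion $W$ as its noise:
$$d\rho_t=L(\rho_t)\,dt+\big(C\rho_t+\rho_tC^\star-\Tr[(C+C^\star)\rho_t]\,\rho_t\big)\,dW_t.$$
\item The jump equation has a counting process $\tilde N$ of rate $\Tr[\cJ(\rho_{t-})]$ as its noise:
$$d\rho_t=L(\rho_{t-})\,dt+\Big(\frac{\cJ(\rho_{t-})}{\Tr[\cJ(\rho_{t-})]}-\rho_{t-}\Big)\big(d\tilde N_t-\Tr[\cJ(\rho_{t-})]\,dt\big).$$
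\end{enumerate}
A general measurement produces several noises of both kinds.

These models go back to Davies \cite{Dav} and to Belavkin's quantum filtering theory \cite{Bel}. They can also be obtained as limits of repeated measurements, in the scaling of Attal and Pautrat \cite{AP}. For a two-level system, Pellegrini derived the diffusive equation from the theorem of Kurtz and Protter on weak limits of stochastic integrals \cite{Pdiff,KP}. He derived the jump equation from a coupling and an Euler scheme for that equation \cite{Pjump}. Related limit theorems are in \cite{BBB,JKV}.

The general case is the main theorem of \cite{Pel} (Theorem 5 of the arXiv version). Its proof there expands every transition to second order, computes the limit of the generators, invokes uniqueness for a martingale problem, and establishes tightness. Kolokoltsov \cite{Kol1} gave another derivation, for probes made of qubits, and extended it to infinite-dimensional systems \cite{Kol2}. He also computes the limit generator, and he replaces tightness by convergence of Feller semigroups. This requires an invariant core of smooth functions, and it yields rates of convergence.

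We prove the theorem of \cite{Pel} by comparing paths directly. Two observations make the argument short. First, the jump rates are bounded, so the possible jump times can be drawn in advance and shared by the chain and the equation. The jumps then need no estimate: there are finitely many of them, and each is handled by continuity. In particular, the singularity of the jump coefficient at $\Tr[\cJ(\rho)]=0$ plays no role. Second, between these times the chain is driven by an ordinary random walk, up to a negligible error. Its drift comes from one linear identity, so that no individual transition is expanded beyond the first order.

The techniques we combine are known. Building a solution from one Poisson atom to the next is the classical interlacing construction \cite{IW,JP}, which \cite{Pel} uses for existence. Realizing the chain on the space of a Poisson measure is the idea of \cite{Pjump}, the work closest to ours. Comparing two equations through step approximations of their integrands is a standard device, found for instance in \cite{KP}. Our contribution is to carry out the convergence proof itself by interlacing, with an explicit coupling for an arbitrary observable. We use no result of the papers on quantum trajectories cited above. Apart from basic stochastic integration and the inequalities of Doob and Gronwall, we need only two textbook facts \cite{Bil,IW}.

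\begin{description}
\item[It\^o's theorem.] An equation $dX=b(X)\,dt+h(X)\,dW$ with bounded Lipschitz coefficients has a pathwise unique solution. It is a measurable, non-anticipating function of the initial point and of the Brownian path.
\item[Donsker's theorem, with Skorokhod's representation.] Let $\eta$ be a centered random vector whose covariance is the identity. Some probability space carries a standard Brownian motion $W$ and, for each $n$, independent copies $(\eta^n_k)_{k\geq1}$ of $\eta$, such that almost surely $n^{-1/2}\sum_{k\leq nt}\eta^n_k\to W_t$ uniformly on bounded intervals.
\end{description}

The paper has three sections.

Section 1 defines the discrete trajectories and expands one step.

Section 2 introduces the jump-diffusion equation and solves it by interlacing.

Section 3 constructs the coupling and proves the theorem.

\section{Discrete Quantum Trajectories}

\subsection{Repeated Measurements}

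The system has a finite-dimensional Hilbert space $\mathcal H_0$. Let $E$ be the space of operators on $\mathcal H_0$, regarded as a real Euclidean space with the Hilbert--Schmidt norm. Let $\cS\subset E$ be the compact convex set of states.

The system meets a sequence of probes. Each probe has a Hilbert space $\mathcal H$ with orthonormal basis $e_0,\ldots,e_d$, and it is prepared in the state $\beta=|e_0\rangle\langle e_0|$. It interacts with the system for a time $1/n$, through a unitary operator
$$U(n)=\sum_{k,l=0}^dU_{kl}(n)\otimes|e_k\rangle\langle e_l|.$$
An observable $A=\sum_{i=0}^p\lambda_iP_i$ of the probe is then measured. Its spectral projectors $P_i$ may have any rank. Put $p^i_{kl}=\langle e_l,P_ie_k\rangle$. The outcome $i$ leaves the system in the unnormalized state
\begin{equation}\label{Phi}
\Phi^n_i(\rho)=\Tr_{\mathcal H}\big[(\Id\otimes P_i)\,U(n)(\rho\otimes\beta)U(n)^\star\,(\Id\otimes P_i)\big]
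=\sum_{k,l=0}^dp^i_{kl}\,U_{k0}(n)\,\rho\,U_{l0}(n)^\star .
\end{equation}
For $\rho\in\cS$, the numbers $\pi^n_i(\rho)=\Tr[\Phi^n_i(\rho)]$ form a probability vector. When $\pi^n_i(\rho)>0$, we write $\cL^n_i(\rho)=\Phi^n_i(\rho)/\pi^n_i(\rho)$.

\begin{df}
The discrete quantum trajectory is the Markov chain on $\cS$ that starts at a given state $\rho_0$ and moves from $\rho$ to $\cL^n_i(\rho)$ with probability $\pi^n_i(\rho)$. Its position after $[nt]$ steps is denoted by $\rho_n(t)$.
\end{df}

\subsection{Asymptotics of One Step}

Our only hypothesis is the scaling of \cite{AP,Pel}: there are operators $L_{k0}$ such that
\begin{equation}\label{scaling}
U_{00}(n)=\Id+\frac{L_{00}}{n}+o\Big(\frac1n\Big),\qquad
U_{k0}(n)=\frac{L_{k0}}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big)\quad(k\geq1).
\end{equation}
The numbers $q_i=p^i_{00}=\|P_ie_0\|^2$ add up to $1$. Label the outcomes so that $q_0>0$, and put
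$$I=\{i:q_i=0\},\qquad J=\{j\geq1:q_j>0\},\qquad J_0=J\cup\{0\}.$$
For $\rho\in\cS$, $i\in I$ and $j\in J_0$, define
\begin{align*}
L(\rho)&=L_{00}\rho+\rho L_{00}^\star+\sum_{k\geq1}L_{k0}\rho L_{k0}^\star,\\
\cJ_i(\rho)&=\sum_{k,l\geq1}p^i_{kl}L_{k0}\rho L_{l0}^\star,\qquad
v_i(\rho)=\Tr[\cJ_i(\rho)],\qquad g_i(\rho)=\frac{\cJ_i(\rho)}{v_i(\rho)}-\rho,\\
\cC_j(\rho)&=\sum_{k\geq1}\big(p^j_{k0}L_{k0}\rho+p^j_{0k}\rho L_{k0}^\star\big),\qquad
h_j(\rho)=\frac{\cC_j(\rho)-\Tr[\cC_j(\rho)]\,\rho}{\sqrt{q_j}},\\
b(\rho)&=L(\rho)-\sum_{i\in I}\big(\cJ_i(\rho)-v_i(\rho)\rho\big),
\end{align*}
with $g_i(\rho)=0$ when $v_i(\rho)=0$. Finally, let
$$\tilde\pi^n_j(\rho)=\pi^n_j(\rho)\Big/\sum_{l\in J_0}\pi^n_l(\rho),\qquad j\in J_0,$$
be the law of the outcome given that it lies in $J_0$. Throughout the paper, $n$ is taken large enough.

\begin{lem}\label{onestep}
We have $\sum_{j\in J_0}\sqrt{q_j}\,h_j=0$ on $\cS$, and the following limits hold uniformly on $\cS$.
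\begin{enumerate}
\item[(a)] For $i\in I$, $\;n\Phi^n_i(\rho)\to\cJ_i(\rho)$.
\item[(b)] For $j\in J_0$, $\;\tilde\pi^n_j(\rho)\to q_j$ and $\sqrt n\,\big(\cL^n_j(\rho)-\rho\big)\to h_j(\rho)/\sqrt{q_j}$.
\item[(c)] $n\sum_{j\in J_0}\tilde\pi^n_j(\rho)\big(\cL^n_j(\rho)-\rho\big)\to b(\rho)$.
\end{enumerate}
\end{lem}

\begin{pf}
If $i\in I$, then $P_ie_0=0$, so the terms of (\ref{Phi}) with $k=0$ or $l=0$ vanish. This gives (a). Since $\sum_iP_i=\Id$, it also gives $\sum_{j\in J_0}p^j_{k0}=\sum_{j\in J_0}p^j_{0k}=0$ for $k\geq1$. Hence $\sum_j\cC_j=0$, and therefore $\sum_j\sqrt{q_j}\,h_j=0$.

For $j\in J_0$, (\ref{Phi}) and (\ref{scaling}) give $\Phi^n_j(\rho)=q_j\rho+n^{-1/2}\cC_j(\rho)+o(n^{-1/2})$. Taking the trace and dividing, we get (b).

For (c), sum (\ref{Phi}) over all outcomes:
$$\sum_{i=0}^p\Phi^n_i(\rho)=\sum_{k=0}^dU_{k0}(n)\,\rho\,U_{k0}(n)^\star=\rho+\frac1nL(\rho)+o\Big(\frac1n\Big).$$
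Removing the outcomes in $I$ with the help of (a), we obtain
$$\sum_{j\in J_0}\tilde\pi^n_j(\rho)\cL^n_j(\rho)
=\frac{\sum_{j\in J_0}\Phi^n_j(\rho)}{1-\sum_{i\in I}\pi^n_i(\rho)}
=\frac{\rho+\frac1n\big(L(\rho)-\sum_{i\in I}\cJ_i(\rho)\big)+o(\frac1n)}{1-\frac1n\sum_{i\in I}v_i(\rho)+o(\frac1n)},$$
which equals $\rho+b(\rho)/n+o(1/n)$. All errors are uniform because $\cS$ is bounded.
\end{pf}

By (a), $\cJ_i(\rho)$ is a positive operator, so it vanishes when $v_i(\rho)=0$. Thus $v_i\geq0$ and $b=L-\sum_{i\in I}v_ig_i$ on $\cS$.

\section{The Jump-Diffusion Model}

Let $W=(W_j)_{j\in J_0}$ be a standard Brownian motion. Let $N_i$, $i\in I$, be Poisson measures on $\mathbb R\times\mathbb R_+$ with intensity $dx\,ds$, independent of each other and of $W$. The jump-diffusion Belavkin equation, for a c\`adl\`ag adapted process with values in $\cS$, is
\begin{align}\label{belavkin}
\rho_t=\rho_0&+\int_0^tL(\rho_{s-})\,ds+\sum_{j\in J_0}\int_0^th_j(\rho_{s-})\,dW_j(s)\nonumber\\
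&+\sum_{i\in I}\int_0^t\!\!\int_{\mathbb R}g_i(\rho_{s-})\one_{0<x<v_i(\rho_{s-})}\,\big[N_i(dx,ds)-dx\,ds\big].
\end{align}
If $J=\emptyset$, then $h_0=0$ by Lemma \ref{onestep} and the Brownian term disappears. So (\ref{belavkin}) covers both cases of the theorem in \cite{Pel}.

We do not yet know that a solution stays in $\cS$. We therefore extend the coefficients from $\cS$ to $E$, in any way such that
\begin{center}
$b$ and $h_j$ are bounded and Lipschitz, $v_i$ is real, bounded and Borel, and $g_i$ is Borel.
\end{center}
For example, one may compose them with the nearest-point projection onto $\cS$. The truncated coefficients of \cite{Pel} are another choice. Write $h(\rho)w=\sum_jh_j(\rho)w_j$ and consider, in $E$, the equation
\begin{equation}\label{extended}
\rho_t=\rho_0+\int_0^tb(\rho_{s-})\,ds+\int_0^th(\rho_{s-})\,dW_s
+\sum_{i\in I}\int_0^t\!\!\int_{\mathbb R}g_i(\rho_{s-})\one_{0<x<v_i(\rho_{s-})}\,N_i(dx,ds).
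\end{equation}
For processes with values in $\cS$, equations (\ref{belavkin}) and (\ref{extended}) are the same.

Fix $K>\max_i\sup_E|v_i|$. Only the atoms of the $N_i$ with $0<x<K$ matter. List them as $(t_a,i_a,x_a)_{a\geq1}$, where $t_a$ is the time and $i_a$ is the index of the measure, with $0=t_0<t_1<t_2<\cdots$. We call this list the \emph{clock}. The times form a Poisson process of rate $\Lambda=K|I|$. The marks $(i_a,x_a)$ are uniform on $I\times(0,K)$, and they are independent of each other and of the times. If $I=\emptyset$, the clock is empty and everything said about it below is to be ignored.

\begin{pr}\label{interlacing}
Equation (\ref{extended}) has a pathwise unique solution. It is a measurable function of $W$ and the clock, so its law does not depend on the probability space. Almost surely,
\begin{equation}\label{notie}
x_a\neq v_{i_a}(\rho_{t_a-})\qquad\text{for all }a\geq1.
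\end{equation}
\end{pr}

\begin{pf}
Equation (\ref{extended}) says exactly that
\begin{align}
\rho_t&=\rho_{t_a}+\int_{t_a}^tb(\rho_s)\,ds+\int_{t_a}^th(\rho_s)\,dW_s&&(t_a\leq t<t_{a+1},\ a\geq0),\label{between}\\
\rho_{t_a}&=\rho_{t_a-}+g_{i_a}(\rho_{t_a-})\,\one_{x_a<v_{i_a}(\rho_{t_a-})}&&(a\geq1).\label{at}
\end{align}
By It\^o's theorem, these relations have exactly one solution on each successive interval, and $t_a\to\infty$. The value $\rho_{t_a-}$ depends only on $W$, the times and the earlier marks. Hence the uniform variable $x_a$ is independent of $v_{i_a}(\rho_{t_a-})$, which gives (\ref{notie}).
\end{pf}

\section{Convergence of the Discrete Trajectories}

Fix $T>0$ and write $\|f\|_T=\sup_{0\leq t\leq T}\|f_t\|$. We first build the chain on the same space as the solution. We then compare the two between the times of the clock, and finally at these times.

\subsection{The Coupling}\label{coupling}

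\textbf{The random walk.} Let $\xi$ have law $(q_j)$ on $J_0$, and let $\varepsilon$ be an independent fair sign. Define $\eta\in\mathbb R^{J_0}$ by
$$\eta_j=\frac{\one_{\xi=j}-q_j}{\sqrt{q_j}}+\varepsilon\sqrt{q_j}.$$
This vector is centered and its covariance is the identity. It determines $\xi$, which is the index maximizing $\eta_j/\sqrt{q_j}$. Since $\sum_j\sqrt{q_j}\,h_j=0$, we have
\begin{equation}\label{heta}
h(\rho)\eta=h_\xi(\rho)/\sqrt{q_\xi}\qquad(\rho\in\cS).
\end{equation}
Take $W$ and $(\eta^n_k)$ from Donsker's theorem, and let $\xi^n_k$ be the index determined by $\eta^n_k$. Enlarge the space with the measures $N_i$ and uniform variables $(u_k)_{k\geq1}$, all independent of each other and of the rest. Put
$$Z^n_t=\Big(\frac{[nt]}n,\ \frac1{\sqrt n}\sum_{k\leq nt}\eta^n_k\Big),\qquad Z_t=(t,W_t),\qquad F(\rho)(s,w)=b(\rho)s+h(\rho)w.$$
Then $F$ is bounded and Lipschitz, and almost surely $Z^n\to Z$ uniformly on bounded intervals.

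\medskip\noindent\textbf{The diffusive step.} For $\rho\in\cS$, use $u_k$ to turn $\xi=\xi^n_k$ into an outcome $\chi=\chi^n_k(\rho)$ of law $\tilde\pi^n(\rho)$, by the usual maximal coupling. That is, keep $\xi$ with probability $\min(1,\tilde\pi^n_\xi(\rho)/q_\xi)$, and otherwise choose $j$ with probability proportional to $(\tilde\pi^n_j(\rho)-q_j)^+$. By Lemma \ref{onestep}(b),
$$P[\chi\neq\xi]=\sum_{j\in J_0}\big(q_j-\tilde\pi^n_j(\rho)\big)^+\longrightarrow0\qquad\text{uniformly in }\rho.$$
Define the random map $D^n_k:\cS\to\cS$ and the remainder $r^n_k$ by
\begin{equation}\label{step}
D^n_k(\rho)=\cL^n_\chi(\rho)=\rho+F(\rho)\big(Z^n_{k/n}-Z^n_{(k-1)/n}\big)+r^n_k(\rho).
\end{equation}
By Lemma \ref{onestep}(c), $n\,\Ex[r^n_k(\rho)]\to0$. By Lemma \ref{onestep}(b) and (\ref{heta}),
$$\sqrt n\,r^n_k(\rho)=h_\chi(\rho)/\sqrt{q_\chi}-h_\xi(\rho)/\sqrt{q_\xi}+o(1).$$
This quantity is bounded, and it is $o(1)$ on $\{\chi=\xi\}$. Hence there are numbers $\epsilon_n\to0$ such that, for all $k$ and all $\rho\in\cS$,
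\begin{equation}\label{remainder}
\big\|\Ex[r^n_k(\rho)]\big\|\leq\frac{\epsilon_n}n,\qquad\Ex\big[\|r^n_k(\rho)\|^2\big]\leq\frac{\epsilon_n}n.
\end{equation}

\medskip\noindent\textbf{The chain.} For $i\in I$, put $v^n_i=\Lambda\,\pi^n_i/(1-e^{-\Lambda/n})$. By Lemma \ref{onestep}(a), $v^n_i\to v_i$ uniformly on $\cS$. In particular $v^n_i<K$ for large $n$. From a state $\rho$, the $k$-th step is made by the following rule.
\begin{quote}
If the interval $(\frac{k-1}n,\frac kn]$ contains a time of the clock, and the first such time $t_a$ has $x_a<v^n_{i_a}(\rho)$, move to $\cL^n_{i_a}(\rho)$. Otherwise move to $D^n_k(\rho)$.
\end{quote}
An outcome $i\in I$ has probability $(1-e^{-\Lambda/n})\,v^n_i(\rho)/\Lambda=\pi^n_i(\rho)$. An outcome $j\in J_0$ has probability $\big(1-\sum_{i\in I}\pi^n_i(\rho)\big)\tilde\pi^n_j(\rho)=\pi^n_j(\rho)$. Different steps use independent variables. The resulting chain therefore has exactly the law of the discrete quantum trajectory, and from now on $\rho_n$ denotes this realization.

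\subsection{Between Two Times of the Clock}

For $0<\delta\leq1$, a point $y\in E$ and a c\`adl\`ag path $z$, define the Euler scheme $Y=\cE^\delta(y,z)$ by
$$Y_0=y,\qquad Y_t=Y_{m\delta}+F(Y_{m\delta})(z_t-z_{m\delta})\quad\text{for }m\delta<t\leq(m+1)\delta.$$
On $[0,T]$ it consists of finitely many continuous operations. So, for fixed $\delta$, the map $(y,z)\mapsto\cE^\delta(y,z)$ is continuous for the uniform norm. The next estimate will be applied once to the chain and once to the diffusion.

\begin{lem}\label{euler}
Let $\alpha_t=t$, or let $\alpha_t=[nt]/n$ with $n\geq1/\delta$. Let $M$ be a square-integrable martingale in $\mathbb R^{J_0}$ with predictable brackets $\langle M_j,M_l\rangle=\one_{j=l}\,\alpha$, and put $V=(\alpha,M)$. If $X$ and $R$ are c\`adl\`ag adapted processes with
$$X_t=X_0+\int_0^tF(X_{s-})\,dV_s+R_t,$$
then
$$\Ex\big[\|X-\cE^\delta(X_0,V)\|_T^2\big]\leq C\big(\delta+\Ex[\|R\|_T^2]\big),$$
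where $C$ depends only on $F$ and $T$.
\end{lem}

\begin{pf}
The constant $C$ may change from line to line. For bounded predictable $H$ and $t\leq T$, the inequalities of Cauchy--Schwarz and Doob give
$$\Ex\Big[\Big\|\int_0^{\cdot}H_s\,dV_s\Big\|_t^2\Big]\leq C\int_0^t\Ex\big[\|H_s\|^2\big]\,d\alpha_s.$$
Let $Y=\cE^\delta(X_0,V)$, and write $\underline s=m\delta$ for $m\delta<s\leq(m+1)\delta$. Then $Y_t=X_0+\int_0^tF(Y_{\underline s})\,dV_s$. Since $F$ is bounded and $\alpha_s-\alpha_{\underline s}\leq2\delta$, we have $\Ex[\|Y_{s-}-Y_{\underline s}\|^2]\leq C\delta$.

We may assume that $\Ex[\|R\|_T^2]$ is finite, and then so is $\varphi(t)=\Ex[\|X-Y\|_t^2]$. Take $H_s=F(X_{s-})-F(Y_{\underline s})$. Since $F$ is Lipschitz,
$$\varphi(t)\leq2\,\Ex[\|R\|_T^2]+C\int_0^t\big(\varphi(s-)+\delta\big)\,d\alpha_s.$$
Gronwall's lemma, in its integral or its discrete form, finishes the proof.
\end{pf}

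\begin{pr}\label{diffusive}
Let $s\geq0$ and $k_n=\lceil ns\rceil$. Let $y_n\in\cS$ be a function of $(\eta^n_k,u_k)_{k\leq k_n}$, let $y$ be a function of $(W_u)_{u\leq s}$, and suppose that $y_n\to y$ in probability. Define $X^n$ and $X$ by
$$X^n_t=D^n_{k_n+[nt]}\circ\cdots\circ D^n_{k_n+1}(y_n),\qquad X_t=y+\int_0^tF(X_u)\,dZ_{s+u},$$
with $X^n_t=y_n$ for $t<1/n$. Then $\|X^n-X\|_T\to0$ in probability.
\end{pr}

\begin{pf}
Put $V^n_t=Z^n_{k_n/n+t}-Z^n_{k_n/n}$ and $V_t=Z_{s+t}-Z_s$. Since $Z$ is continuous, $\|V^n-V\|_T\to0$ almost surely. By (\ref{step}),
$$X^n_t=y_n+\int_0^tF(X^n_{u-})\,dV^n_u+R^n_t,\qquad R^n_t=\sum_{1\leq k\leq nt}r^n_{k_n+k}\big(X^n_{(k-1)/n}\big).$$
Each map $r^n_k$ is independent of the preceding steps, so the bounds (\ref{remainder}) hold conditionally on the past. Split $R^n$ into the sum of the conditional means and a martingale. Doob's inequality then gives $\Ex[\|R^n\|_T^2]\leq2T^2\epsilon_n^2+8T\epsilon_n\to0$.

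Now write
$$\|X^n-X\|_T\leq\|X^n-\cE^\delta(y_n,V^n)\|_T+\|\cE^\delta(y_n,V^n)-\cE^\delta(y,V)\|_T+\|\cE^\delta(y,V)-X\|_T.$$
The middle term tends to $0$ in probability, by continuity of $\cE^\delta$. Apply Lemma \ref{euler} to the first term in the filtration of the variables $(\eta^n_k,u_k)$, and to the last term in the filtration of $W$. For every $\gamma>0$, Chebyshev's inequality gives
$$\limsup_{n\to\infty}P\big[\|X^n-X\|_T>3\gamma\big]\leq2C\delta/\gamma^2,$$
and $\delta$ is arbitrary.
\end{pf}

\subsection{The Convergence Theorem}

The Skorokhod distance on the space $\mathcal D[0,T]$ of c\`adl\`ag paths is
$$d_T(f,g)=\inf_\theta\,\max\Big(\sup_{t\leq T}|\theta(t)-t|,\ \|f\circ\theta-g\|_T\Big),$$
where $\theta$ runs over the increasing homeomorphisms of $[0,T]$.

\begin{thm}\label{main}
Let $A$ be any observable of $\mathcal H$, let $\rho_0$ be any state, and assume (\ref{scaling}).
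\begin{enumerate}
\item The Belavkin equation (\ref{belavkin}) has a pathwise unique solution $(\rho_t)$ with values in $\cS$. For every extension of the coefficients as in Section 2, this process is also the unique solution of (\ref{extended}).
\item For every $T>0$, the discrete quantum trajectory $(\rho_n(t))$ converges in distribution to $(\rho_t)$ in $\mathcal D[0,T]$. In the coupling of Section \ref{coupling}, $d_T(\rho_n,\rho)\to0$ in probability.
\item For $i\in I$, the process
$$\tilde N^i_t=\int_0^t\!\!\int_{\mathbb R}\one_{0<x<v_i(\rho_{s-})}\,N_i(dx,ds)$$
is a counting process with stochastic intensity (compensator) $\int_0^tv_i(\rho_{s-})\,ds$.
\end{enumerate}
\end{thm}

\begin{pf}
Let $\rho$ be the solution of (\ref{extended}) on the space of Section \ref{coupling}. We show that $d_T(\rho_n,\rho)\to0$ in probability. By dominated convergence, it is enough to do so conditionally on the clock, which is independent of all the other variables. So we regard the clock as deterministic. We may assume that $t_m<T<t_{m+1}$ for some $m\geq0$, and that (\ref{notie}) holds almost surely.

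Put $t^n_a=\lceil nt_a\rceil/n$ for $a\leq m$. For large $n$ we have $0=t^n_0<\cdots<t^n_m<T$. Since later times play no role, redefine $t_{m+1}=t^n_{m+1}=T$. Let $\theta_n$ be the piecewise linear homeomorphism of $[0,T]$ that sends each $t_a$ to $t^n_a$. It satisfies $|\theta_n(t)-t|\leq1/n$. We prove by induction on $a\leq m$ that
\begin{equation}\label{induction}
\rho_n(t^n_a)\to\rho_{t_a}\qquad\text{and}\qquad\sup_{t_a\leq t<t_{a+1}}\|\rho_n(\theta_n(t))-\rho_t\|\to0,
\end{equation}
with $t=T$ included in the supremum when $a=m$. All limits are in probability. The first limit is trivial for $a=0$.

\smallskip
\emph{Between two times.} Assume the first limit in (\ref{induction}). Apply Proposition \ref{diffusive} with $s=t_a$, $y_n=\rho_n(t^n_a)$ and $y=\rho_{t_a}$. On the interval considered, the rule defining the chain and equation (\ref{between}) give
$$\rho_n(\theta_n(t))=X^n_{\theta_n(t)-t^n_a},\qquad\rho_t=X_{t-t_a}.$$
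The two time arguments differ by at most $2/n$, and $X$ is uniformly continuous on $[0,T]$. The second limit in (\ref{induction}) follows.

\smallskip
\emph{At the next time.} Let $a<m$ and $(i,x)=(i_{a+1},x_{a+1})$. Taking left limits in what we have just proved, we get
$$\sigma_n:=\rho_n(t^n_{a+1}-)\longrightarrow\sigma:=\rho_{t_{a+1}-}.$$
Hence $\sigma\in\cS$ and $v^n_i(\sigma_n)\to v_i(\sigma)$. By (\ref{notie}), $v_i(\sigma)\neq x$. So the test $x<v^n_i(\sigma_n)$ made by the chain and the test $x<v_i(\sigma)$ in (\ref{at}) agree with probability tending to $1$.

If both tests fail, the chain makes a diffusive step. This step has size $O(n^{-1/2})$ by Lemma \ref{onestep}(b), while $\rho_{t_{a+1}}=\sigma$. If both succeed, the chain moves to $\cL^n_i(\sigma_n)$. On the event $\{v_i(\sigma)>x\}$ we have $v_i(\sigma)>0$, so Lemma \ref{onestep}(a) gives
$$\cL^n_i(\sigma_n)=\frac{n\Phi^n_i(\sigma_n)}{\Tr[n\Phi^n_i(\sigma_n)]}\longrightarrow\frac{\cJ_i(\sigma)}{v_i(\sigma)}=\rho_{t_{a+1}}.$$
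Thus $\rho_n(t^n_{a+1})\to\rho_{t_{a+1}}$, and the induction is complete.

\smallskip
By (\ref{induction}), $\|\rho_n\circ\theta_n-\rho\|_T\to0$, and so $d_T(\rho_n,\rho)\to0$. The paths of $\rho_n$ lie in the closed set $\cS$, so almost surely those of $\rho$ do too. By Proposition \ref{interlacing}, the same is then true on any probability space. Equations (\ref{belavkin}) and (\ref{extended}) coincide for $\cS$-valued processes, and (\ref{extended}) has only one solution. This proves the first two assertions.

Finally, $\tilde N^i_t-\int_0^tv_i(\rho_{s-})\,ds$ is the integral of $\one_{0<x<v_i(\rho_{s-})}$ against $N_i(dx,ds)-dx\,ds$. The integrand is bounded and predictable, and it vanishes unless $0<x<K$. The integral is therefore a martingale in the filtration of the noises, which is the third assertion.
\end{pf}

We end with three remarks.

First, the coupling also matches the detections. The proof shows that, with probability tending to $1$, the steps $k\leq nT$ with outcome $i\in I$ are exactly the integers $\lceil nt\rceil$, where $t\leq T$ runs over the jump times of $\tilde N^i$.

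Second, the quantum model enters only through Lemma \ref{onestep}. The argument applies to any family of positive maps $\Phi^n_i$ with trace-preserving sum for which that lemma holds, with $b$ and $h_j$ Lipschitz and $\cJ_i$ continuous.

Third, we have used Donsker's theorem in its qualitative form, so the proof gives no rate of convergence. For rates and for infinite-dimensional systems, neither of which is part of the theorem of \cite{Pel}, we refer to \cite{Kol1,Kol2}.

\end{document}
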